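# Causal Inference Using Factor Models Without a Control Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study factor-model causal inference when a policy reaches every unit at once. Responses to the latent factors are nonparametric and may change with treatment. The distribution of the factors may trend and may jump at the intervention date. We require that the odds ratio linking consecutive factors be stable and that the post-treatment support lie inside the pre-treatment support. We characterize the sharp identified set for unit-date systematic effects and prove that it is a single point for an open and dense set of factor dynamics. With many units and Lipschitz responses, an estimator that matches dates attains, up to logarithms, the minimax rate of an oracle who observes the factors. With linear responses and polynomial log odds, we obtain root-$T$ confidence intervals.

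## 1. Introduction

Panel methods for policy evaluation use untreated units to learn what the common shocks were after an intervention. Synthetic control (Abadie, Diamond, and Hainmueller, 2010) and factor imputation (Xu, 2017; Bai and Ng, 2021) both work this way. Bai and Wang (2026) model both potential outcomes by factors, interpret treatment as a break in the loadings, and obtain inference on the resulting systematic effect for each unit and date. Their theory needs a diverging number of units that the policy leaves untouched.

Often there are none. National reforms cover everyone, and large regional programs spill over to the comparison group. The factors can still be recovered before and after the intervention, but in two unrelated coordinate systems. A change in the response to shocks then looks the same as a change in the shocks.

In this paper, we show that the two can generically be separated. The odds ratio between today's factor and tomorrow's is unaffected by a change of coordinates and by a reweighting of either marginal distribution. It can therefore be learned separately in each regime. Unless it has a symmetry, there is only one way to superimpose the two versions, and this identifies the untreated outcome at the shocks that actually occurred.

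The paper makes three contributions.

First, it gives the sharp identified set and proves that point identification is generic (Propositions 3.1 and 3.2). The main ingredient is a rigidity inequality: for an open and dense set of dynamics, the distortion of the odds ratio controls the displacement of any coupling of states, linearly.

Second, it shows that losing the control group need not change the polynomial rate of convergence (Proposition 5.1). With $r$ factors and Lipschitz responses, our estimator has error $T^{-1/(2+r)}$ up to logarithms. No estimator does better, even one that observes the factors.

Third, in the linear model of Bai and Wang with polynomial log odds, it provides asymptotically normal inference for each unit-date effect, including the change in the intercept (Proposition 5.2).

These results have a price. The law of the factors, which a control group allows one to leave largely unspecified, now carries the identification. Linear Gaussian dynamics are among the exceptional cases in which identification can fail.

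Section 2 presents the model and related work. Section 3 studies identification, and Section 4 discusses policies that move the factors. Section 5 covers estimation and inference, and Section 6 concludes. Regularity conditions and proofs are in the Appendix.

## 2. Modeling the Potential Outcomes

There are $n$ units and $T$ dates. Every unit is untreated on $\mathcal T_0=\{1,\dots,T_0\}$ and treated on $\mathcal T_1=\{T_0+1,\dots,T\}$. Let $T_1=T-T_0$. Potential outcomes are
$$
Y_{it}(d)=g_{i,d}(f_t)+\varepsilon_{it}(d),\qquad d=0,1, \tag{2.1}
$$
where $f_t\in\mathbb R^r$ is unobserved and the functions $g_{i,d}$ are unknown. The model of Bai and Wang without covariates is the case $g_{i,d}(x)=a_i(d)+\lambda_i(d)'x$. We adopt their target, the systematic causal effect
$$
\tau_{it}^*=g_{i,1}(f_t)-g_{i,0}(f_t),\qquad t>T_0. \tag{2.2}
$$

For a function $w$ of two arguments, define
$$
\Delta w(x,\tilde x;y,\tilde y)=w(x,y)+w(\tilde x,\tilde y)-w(x,\tilde y)-w(\tilde x,y).
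$$
Then $\Delta w=0$ exactly when $w$ is *additive*, meaning a function of $x$ plus a function of $y$. We write $w\equiv\tilde w$ when $w-\tilde w$ is additive.

**Assumption 2.1 (Stable dependence).** There are compact sets $M_1\subseteq M_0\subset\mathbb R^r$ with nonempty interiors, probability measures $\nu_d$ with support $M_d$, and a continuous function $\ell$ on $M_0^2$ with the following property. Whenever $t,t+1\in\mathcal T_d$, the pair $(f_t,f_{t+1})$ has density
$$
\exp\{\ell(x,y)+\alpha_t(x)+\beta_t(y)\} \tag{2.3}
$$
with respect to $\nu_d\otimes\nu_d$, for some bounded functions $\alpha_t,\beta_t$. Each map $g_d=(g_{i,d})_{i\ge1}$ is continuous and injective on $M_d$.

The log odds ratio of consecutive factors is $\Delta\ell$. It is unknown but constant over time. The functions $\alpha_t$ and $\beta_t$ let the marginal distribution move, and nothing links them across the intervention. The inclusion $M_1\subseteq M_0$ is an overlap condition. Injectivity says that the factors are pervasive.

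**Example.** Let $r=1$. Given the past, let $f_{t+1}$ have the distribution
$$
N(\theta_t+\phi_1f_t+\phi_2f_t^2,\,1)
$$
truncated to an interval $M_d$. Here $\theta_t$ is an unknown bounded sequence that may trend and may jump at $T_0$. Then (2.3) holds with $\ell(x,y)=(\phi_1x+\phi_2x^2)y$.

### 2.1 Relationship with Factor Models That Use Controls

Feng (2020), Deaner, Hsiang, and Zeleneev (2025), and Athey and Imbens (2025) allow nonlinear latent structure, but they use untreated observations at the date of interest. The literature on breaks in factor models recognizes the obstacle that arises without them: an invertible transformation of the loadings is equivalent to a transformation of the factors (Koo, Wong, and Zhong, 2023; Düker and Pipiras, 2024). Assumption 2.1 supplies information that resolves this ambiguity.

### 2.2 Relationship with Before–After Methods

Intervention analysis (Box and Tiao, 1975) and forecasted treatment effects (Botosaru, Giacomini, and Weidner, 2026) need no controls because they forecast the untreated outcome. An unforecastable common shock then becomes part of the estimated effect. We recover that shock from the treated outcomes, at the cost of needing a long panel.

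Changes-in-changes (Athey and Imbens, 2006) aligns distributions using monotonicity and a control group. Tchetgen Tchetgen, Park, and Richardson (2024) use the stability of a different odds ratio, between treatment and outcome, again with controls.

### 2.3 Relationship with Unpaired Alignment

The principle that latent states are determined up to the symmetries of their dynamics appears in Ahuja, Hartford, and Bengio (2022). Proposition 3.1 is a version of that principle. Hyvärinen and Morioka (2017) use temporal dependence to identify independent nonlinear sources, and Mariooryad et al. (2022) use it to align unpaired sequences on finite alphabets.

Syrota et al. (2026) align two representations of a common latent metric measure space. They rely on the generic absence of symmetry and on Gromov–Wasserstein matching (Mémoli, 2011). Our matching step belongs to that family, but our two samples need not share a distribution. To our knowledge, the rigidity inequality and the resulting identification, rate, and inference results for causal effects are new.

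## 3. Identification of the Causal Factor Model

A large cross section reveals the systematic components $\chi_t=g_d(f_t)$, $t\in\mathcal T_d$. A *structure* consists of a law for the factors and maps $g_0,g_1$ satisfying Assumption 2.1, with at least two dates in each regime. Two structures are *observationally equivalent* if they give the same law to $(\chi_t)_{t\le T}$.

The *counterfactual map* of a structure is $g_0\circ g_1^{-1}$. It sends the treated systematic component at a date to the untreated one. Define the set of symmetries
$$
\mathcal A=\{\gamma:M_1\to M_0\ \text{continuous and injective}:\ \ell(\gamma(x),\gamma(y))\equiv\ell(x,y)\}.
$$

**Proposition 3.1 (Sharp identified set).** *The counterfactual maps of the structures observationally equivalent to the true one are exactly $g_0\circ\gamma\circ g_1^{-1}$, $\gamma\in\mathcal A$. Hence the identified set of effect paths is*
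$$
\Big\{\big(g_{i,1}(f_t)-g_{i,0}(\gamma(f_t))\big)_{i,\ t>T_0}:\ \gamma\in\mathcal A\Big\}.
$$
*The counterfactual map is point identified if and only if $\mathcal A=\{\mathrm{id}\}$.*

If the factors are serially independent, every embedding belongs to $\mathcal A$. If $\ell(x,y)=x'Ay$, as in a truncated Gaussian autoregression, $\mathcal A$ contains every translation that keeps $M_1$ inside $M_0$. A change in intercepts can then be confounded with a change in the factor mean.

We next show that such cases are exceptional, in a quantitative form that also yields rates. Let $(X,X')$ be a random pair and let $(Y,Y')$ be an independent copy. Define
$$
Q_\ell(X,X')=\inf_{U_1,U_2}\big\|\ell(X',Y')-\ell(X,Y)-U_1-U_2\big\|_{2},
$$
where $U_1$ is a function of the first copy and $U_2$ of the second. Double centering attains the infimum. Its value is therefore unchanged if the two copies carry additional variables.

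**Definition.** The function $\ell$ is *rigid* if there is $c>0$ such that
$$
Q_\ell(X,X')\ \ge\ c\,\|X'-X\|_2 \tag{3.1}
$$
for every random pair with $X\sim\nu_1$ and $X'\in M_0$.

Let $m(x)$ list the $N$ monomials in $r$ variables of degrees $1,\dots,D$.

**Proposition 3.2 (Generic rigidity).** *Fix $M_0$, $M_1$, and $\nu_1$.*

*(a) If $\ell$ is rigid, then $\mathcal A=\{\mathrm{id}\}$.*

*(b) For each $D\ge3$, the function $m(x)'A\,m(y)$ is rigid for Lebesgue-almost every $N\times N$ matrix $A$.*

*(c) For every integer $j\ge1$ and every closed cube $\mathcal C\supseteq M_0$, the rigid functions form an open and dense subset of $C^j(\mathcal C^2)$.*

*(d) The function $\ell$ in the Example is rigid whenever $\phi_2\ne0$.*

In the Example, any nonzero curvature in the law of motion thus separates the policy from a simultaneous jump in $\theta_t$, although the response functions are unknown.

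## 4. Extension to the Case with Potential Factors

Bai and Wang also let the policy change the factors, and they restrict the change to be affine when few units are treated. Suppose more generally that $f_t(1)=\Phi(f_t(0))$ for an unknown continuous injection $\Phi$. Then $g_{i,1}\circ\Phi$ is again a response function. Our results apply with $f_t=f_t(0)$, provided the composed responses meet the stated conditions. In that case (2.2) is the total systematic effect, including the part transmitted through $\Phi$.

The policy may instead change $\beta_t$. Our results then apply to the realized factors, and (2.2) is the direct effect at the realized state. The before–after difference in the systematic component of unit $i$ splits as
$$
\frac1{T_1}\sum_{t\in\mathcal T_1}\tau^*_{it}
+\Big\{\frac1{T_1}\sum_{t\in\mathcal T_1}g_{i,0}(f_t)-\frac1{T_0}\sum_{t\in\mathcal T_0}g_{i,0}(f_t)\Big\}.
$$
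Under rigidity both terms are identified. Whether the policy caused the second term is a question that these data cannot answer.

## 5. Estimation and Inference

As in Pesaran (2006) and Fan and Liao (2022), we summarize the cross section by averages with known weights $w_j\in\mathbb R^k$:
$$
Z_t=\frac1n\sum_{j=1}^n w_jY_{jt}=G_d(f_t)+\xi_t,\qquad t\in\mathcal T_d.
$$
Here $G_d=n^{-1}\sum_jw_jg_{j,d}$ is unknown, and $\xi_t$ is the corresponding average of the errors.

### 5.1 Nonparametric Responses

Appendix B defines a spline class $\mathcal S(k,h)$, a class $\mathcal K$ of functions of two arguments, a lag $L$ of order $\log T$, and a constant $\kappa$.

**Step 1: estimate the log odds.** Let $\rho(u)=\log(1+e^{-u})$. In each regime, let $\hat q_d$ minimize
$$
\sum_{t:\ t,\,t+L+1\in\mathcal T_d}\rho\big(\Delta q(Z_t,Z_{t+L};Z_{t+1},Z_{t+L+1})\big) \tag{5.1}
$$
over $q\in\mathcal K$. This is a pairwise conditional likelihood in the sense of Liang and Qin (2000); see also Chen (2007). It removes $\alpha_t$, and it removes $\beta_t$ up to its drift over $L$ dates.

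**Step 2: match dates.** Consider the maps $\sigma:\mathcal T_1\to\mathcal T_0$ that use each pre-treatment date at most $\kappa$ times. Let $\hat\sigma$ minimize
$$
\widehat Q(\sigma)^2=\min_{u,v}\frac1{T_1^2}\sum_{t,t'\in\mathcal T_1}\big[\hat q_0(Z_{\sigma(t)},Z_{\sigma(t')})-\hat q_1(Z_t,Z_{t'})-u_t-v_{t'}\big]^2 .
$$

**Step 3: compare fitted outcomes.** Let $\hat g_{i,d}$ be the least squares fit of $Y_{it}$ on $Z_t$ over $\mathcal S(k,h)$ in regime $d$. Set
$$
\hat\tau^*_{it}=\hat g_{i,1}(Z_t)-\hat g_{i,0}(Z_{\hat\sigma(t)}).
$$

Let $s\ge1$ be the Hölder smoothness of the responses, with $s=1$ meaning Lipschitz. Put $\omega=(\log T)^2/T$ and
$$
\mathcal R=E\Big[\frac1{T_1}\sum_{t\in\mathcal T_1}(\hat\tau^*_{it}-\tau^*_{it})^2\Big].
$$

**Proposition 5.1 (Oracle rate without controls).**

*(a) Under Assumptions B.1–B.3, if $\ell$ is rigid, then for all large $T$,*
$$
\mathcal R\le C\big\{\omega^{2s/(2s+r)}+\omega^{2/r}+n^{-1/2}\big\}.
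$$

*(b) Fix a factor law satisfying Assumption B.1. Let $w_i=0$, and let the errors of unit $i$ be i.i.d. standard normal and independent of everything else. For all large $T$, every estimator, including one that observes $f_1,\dots,f_T$, satisfies*
$$
\sup_{g_{i,0}\in\mathcal H^s(B)}\mathcal R\ge c\,T^{-2s/(2s+r)}.
$$

The bounds agree up to logarithms when $n\ge T^{4s/(2s+r)}$ and $(r-2)s\le r$. The second condition covers Lipschitz responses with any number of factors, and every smoothness level with one or two factors. In that range, an arbitrarily large control group cannot improve the exponent.

**Remark 1.** The bound degrades continuously when stability fails. Suppose that after $T_0$ the log odds function is another function $\ell_1$ of the same smoothness. Then (a) holds with the additional term $C\|\ell_1-\ell\|_\infty^2$.

### 5.2 Linear Responses

Now let $g_{i,d}(x)=a_i(d)+\lambda_i(d)'x$ and $k=r$, and let $\ell\equiv m(x)'A\,m(y)$ for a known degree $D$. For an affine map $\gamma$, define the matrix $R_\gamma$ by $m\circ\gamma=R_\gamma m+\text{const}$. The estimator has three parts.

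a) Minimize the convex criterion (5.1) over $q(z,z')=m(z)'A_d\,m(z')$ to obtain $\hat A_d$.

b) Minimize $\|R_\gamma'\hat A_0R_\gamma-\hat A_1\|_F$ over a compact set $\Gamma$ of affine maps to obtain $\hat\gamma$.

c) Regress $Y_{it}$ on $(1,Z_t)$ in regime $d$ to obtain $\hat b_d$, and set
$$
\hat\tau^*_{it}=(1,Z_t')\hat b_1-(1,\hat\gamma(Z_t)')\hat b_0 .
$$

This has the form of the Bai–Wang estimator, with $\hat\gamma$ doing the work of the control group.

**Proposition 5.2 (Inference).** *Under Assumption C.1, for a unit $i$ and any nonrandom sequence of dates $t\in\mathcal T_1$,*
$$
\hat\tau^*_{it}-\tau^*_{it}=O_p(T^{-1/2}),\qquad
\widehat V_{it}^{-1/2}(\hat\tau^*_{it}-\tau^*_{it})\Rightarrow N(0,1),
$$
*where $\widehat V_{it}$ is defined in Appendix C.*

The rank condition in Assumption C.1 holds for almost every $A$ when $D\ge3$. It also holds in the Example when $\phi_2\ne0$.

## 6. Conclusion

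Stable serial dependence of the common shocks can replace a control group. It generically identifies unit-date systematic effects when all units are treated and the distribution of the shocks changes, and it can deliver the rate of an oracle who sees the shocks.

The results have limits. Step 1 is nonconvex and Step 2 is combinatorial, so we make no computational claim for Proposition 5.1. We do not know whether its last two terms can be improved. Confidence intervals are established only in the linear model with polynomial log odds, and they are not uniform near dynamics with a symmetry. We report no simulations. As in Bai and Wang, the idiosyncratic part of the effect is outside the estimand.

## Appendix A. Proofs of Propositions 3.1 and 3.2

Throughout the appendices, $c$ and $C$ denote positive constants whose values may change from line to line.

### A.1 Proof of Proposition 3.1

Mark an equivalent structure with tildes. The support of $\chi_t$ for $t\in\mathcal T_d$ is $g_d(M_d)=\tilde g_d(\tilde M_d)$. So $p_d=\tilde g_d^{-1}\circ g_d$ is a homeomorphism from $M_d$ onto $\tilde M_d$. It carries the law of $(f_t,f_{t+1})$ to that of $(\tilde f_t,\tilde f_{t+1})$.

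By (2.3), the log density of the first pair relative to the product of its marginals is $\ell$ plus an additive function. The same holds for the second pair with $\tilde\ell$. Hence $\Delta\{\tilde\ell(p_d\cdot,p_d\cdot)-\ell\}=0$ almost everywhere. By continuity and full support, it vanishes everywhere on $M_d^4$.

Since $\tilde M_1\subseteq\tilde M_0$, the map $\gamma=p_0^{-1}\circ p_1$ is well defined. On $M_1^2$,
$$
\ell(\gamma\cdot,\gamma\cdot)\equiv\tilde\ell(p_1\cdot,p_1\cdot)\equiv\ell .
$$
Thus $\gamma\in\mathcal A$ and $\tilde g_0\circ\tilde g_1^{-1}=g_0\circ\gamma\circ g_1^{-1}$.

Conversely, take $\gamma\in\mathcal A$. Leave the pre-treatment regime unchanged. On $\mathcal T_1$, put $\tilde f_t=\gamma(f_t)$ and $\tilde g_1=g_1\circ\gamma^{-1}$, and let $\tilde\nu_1$ be the image of $\nu_1$ under $\gamma$. The set $\gamma(M_1)$ has nonempty interior by invariance of domain. Because $\gamma\in\mathcal A$, (2.3) holds with the same $\ell$. The observed variables are unchanged, and the counterfactual map is $g_0\circ\gamma\circ g_1^{-1}$.

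The last claim follows from the injectivity of $g_0$. ∎

### A.2 A Criterion for Polynomials

**Lemma A.1.** *Let $\ell(x,y)\equiv u(x)'v(y)$, where $u$ and $v$ are vectors of polynomials of equal length, each linearly independent modulo constants. Suppose the coordinate functions lie in the span of $(1,v)$. Let $\mathcal P$ be the space of maps $\mathbb R^r\to\mathbb R^r$ with coordinates in that span. Define $\Psi(P)=\ell(P\cdot,P\cdot)-\ell$ modulo additive functions. Then $\ell$ is rigid if*

*(i) $\Psi(P)=0$ only for $P=\mathrm{id}$, and*

*(ii) the derivative of $\Psi$ at $\mathrm{id}$ is injective.*

*Proof.* Write $Q=Q_\ell(X,X')$. Since $X'-X$ is bounded, it suffices to prove (3.1) when $Q$ is below a small constant.

Let $U$ and $V$ be the centered versions of $u(X)$ and $v(X)$. Their covariance matrices are fixed, and they are nonsingular because $M_1$ has interior. Linear projection gives
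$$
u(X')-Eu(X')=H_uU+\tilde U,\qquad v(X')-Ev(X')=H_vV+\tilde V,
$$
with $\tilde U$ uncorrelated with $U$, and $\tilde V$ uncorrelated with $V$. The matrices $H_u$ and $H_v$ are bounded uniformly over couplings because $X'\in M_0$.

Index the two independent copies by 1 and 2. The doubly centered discrepancy is
$$
U_1'(H_u'H_v-I)V_2+U_1'H_u'\tilde V_2+\tilde U_1'H_vV_2+\tilde U_1'\tilde V_2 .
$$
These four terms are mutually orthogonal. The first two give
$$
\|H_u'H_v-I\|\le CQ,\qquad \|H_u'\tilde V\|_2\le CQ .
$$
For small $Q$, the inverse $(H_u')^{-1}=H_v(H_u'H_v)^{-1}$ exists and is bounded. Hence $\|\tilde V\|_2\le CQ$.

The coordinates lie in the span of $(1,v)$, so there is a map $P$ in a fixed compact subset of $\mathcal P$ with
$$
\|X'-P(X)\|_2\le CQ. \tag{A.1}
$$
Polynomials are Lipschitz on bounded sets, so (A.1) gives $Q_\ell(X,P(X))\le CQ$.

The quantity $Q_\ell(X,P(X))$ is a norm of $\Psi(P)$ in a finite-dimensional space. On the compact set just mentioned, $\|\Psi(P)\|\ge c\|P-\mathrm{id}\|$. This follows from (ii) near the identity, and from (i) and compactness elsewhere. Therefore $\|P(X)-X\|_2\le CQ$. Combining this with (A.1) proves (3.1). ∎

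### A.3 Proof of Proposition 3.2

*Part (a).* For $\gamma\in\mathcal A$, take $X'=\gamma(X)$. Then $Q_\ell=0$, so $\gamma(X)=X$ almost surely. Continuity gives $\gamma=\mathrm{id}$.

*Part (b).* We may assume that $A$ is invertible. We verify Lemma A.1 with $u=A'm$ and $v=m$.

Suppose $\Psi(P)=0$. Then
$$
[m(Px)-m(P\tilde x)]'A[m(Py)-m(P\tilde y)]=[m(x)-m(\tilde x)]'A[m(y)-m(\tilde y)].
$$
Choose $N$ pairs of points whose differences under $m$ form a basis of $\mathbb R^N$, and use them in both arguments. The matrix on the right is invertible, so their differences under $m\circ P$ also form a basis.

Keep these pairs in the second argument and solve for $m(Px)-m(P\tilde x)$. We obtain $m\circ P=R_Pm+\text{const}$ for a matrix $R_P$. In particular, each $P_j^D$ has degree at most $D$. Thus $P$ is affine and
$$
R_P'AR_P=A. \tag{A.2}
$$

For an affine map $P\neq\mathrm{id}$, we have $R_P\ne\pm I$. Indeed, $R_P=I$ forces a translation, and the monomials $x_j^2$ show that the translation is zero. If $R_P=-I$, the linear part of $P$ is $-I$. But then $x_j^2$ has coefficient $+1$ in $P_j^2$, a contradiction.

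We claim that (A.2) imposes at least $N$ independent linear restrictions on $A$. If $R_P$ is scalar, it forces $A=0$. Otherwise, choose $w$ such that $w$ and $R_P'w$ are linearly independent. For $A=wz'$,
$$
R_P'AR_P-A=(R_P'w)(R_P'z)'-wz',
$$
which vanishes only for $z=0$. This proves the claim.

The pairs $(P,A)$ with $P\neq\mathrm{id}$ affine and satisfying (A.2) form a semialgebraic set. The dimension of such a set is at most that of its base plus the largest dimension of a fiber, and projection does not increase dimension (Bochnak, Coste, and Roy, 1998). So the matrices $A$ that occur form a set of dimension at most $r^2+r+N^2-N$. For $D\ge3$,
$$
N\ge\binom{r+3}{3}-1>r^2+r .
$$
The set therefore has measure zero, and (i) holds for almost every $A$.

For (ii), suppose that $W\in\mathcal P$ lies in the kernel of the derivative. Then
$$
[\nabla m(x)W(x)]'A\,m(y)+m(x)'A[\nabla m(y)W(y)]\equiv0 .
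$$
Difference in $y$ over the same $N$ pairs. This gives $\nabla m\,W=S_Wm+\text{const}$ for a matrix $S_W$. The entry for $x_j^D$ is $Dx_j^{D-1}W_j$, so $W$ is affine. Also $S_W'A+AS_W=0$.

If $W\ne0$, the linear and quadratic monomials show that $S_W\ne0$. A scalar $S_W$ forces $A=0$. Otherwise, choose $w$ such that $w$ and $S_W'w$ are independent. Then $(S_W'w)z'+w(S_W'z)'$ vanishes only for $z=0$. There are again at least $N$ restrictions, and the same dimension count gives (ii) for almost every $A$.

*Part (c).* The quantity $Q_\ell$ is a seminorm in $\ell$, and
$$
Q_{\tilde\ell-\ell}(X,X')\le2\operatorname{Lip}(\tilde\ell-\ell)\,\|X'-X\|_2 .
$$
So (3.1) survives small Lipschitz perturbations, which proves openness.

Polynomials are dense in $C^j(\mathcal C^2)$. Up to an additive function, each has the form $m(x)'Am(y)$ for some $D\ge3$. Part (b) therefore proves density.

*Part (d).* Apply Lemma A.1 with $u(x)=\phi_1x+\phi_2x^2$ and $v(y)=y$. For $P(x)=px+p_0$, the equation $\Psi(P)=0$ says that $p\,u(px+p_0)-u(x)$ is constant. The quadratic coefficient gives $p^3=1$, and the linear coefficient then gives $p_0=0$.

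The derivatives of these two coefficients at $(1,0)$ are $3\phi_2\,dp$ and $2\phi_1\,dp+2\phi_2\,dp_0$. They vanish together only at zero. ∎

## Appendix B. Proof of Proposition 5.1

### B.1 Notation

Let $\mathcal H^s(B)$ contain the functions whose derivatives through order $\lceil s\rceil-1$ are bounded by $B$, and whose derivatives of that order are Hölder with exponent $s-\lceil s\rceil+1$ and constant $B$. Put
$$
h=\omega^{1/(2s+r)},\qquad K=h^{-r},\qquad \eta=h^s=(K\omega)^{1/2},\qquad \delta^2=\frac1T\sum_t|\xi_t|^2 .
$$

Fix a constant $\bar B$ that is sufficiently large given $B,s,r,k,M_0,M_1$. Set $L=\lceil\bar B\log T\rceil$ and $\kappa=\lceil\bar B\rceil$.

The class $\mathcal S(k,h)$ consists of tensor-product splines of degree $\lceil2s\rceil$, on a grid of mesh $h$ in $\mathbb R^k$, whose supremum norm and Lipschitz constant are at most $\bar B$. Define
$$
\mathcal K=\big\{(z,z')\mapsto\tilde q(e(z),e(z')):\ e\in\mathcal S(k,h)^r,\ \tilde q\in\mathcal S(2r,\sqrt h)\big\}.
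$$

We use two standard properties of splines (Schumaker, 2007).

- For $1\le s'\le2s$, each function in $\mathcal H^{s'}(C)$ is uniformly within $C'h^{s'}$ of a member of $\mathcal S(k,h)$, provided $\bar B$ is large relative to $C$.
- On a set meeting $J$ grid cubes, the splines span a space of dimension at most $CJ$.

### B.2 Assumptions

**Assumption B.1 (Factors).** Assumption 2.1 holds with $M_d$ convex and $\nu_d$ uniform. We have $\ell\in\mathcal H^{2s}(B)$, $|\alpha_t|\le B$, $|\beta_t|\le B$, and $T_0,T_1\ge T/B$. Within each regime, $\sum_t\|\beta_{t+1}-\beta_t\|_\infty\le B$. The process $(f_t)$ is absolutely regular, with coefficient at most $Be^{-j/B}$ at lag $j$.

**Assumption B.2 (Cross-sectional averages).** Each $G_d$ is $B$-Lipschitz. There is a map $G_d^-:\mathbb R^k\to\mathbb R^r$ with coordinates in $\mathcal H^s(B)$ such that $G_d^-\circ G_d=\mathrm{id}$ on $M_d$. Also $E|\xi_t|^2\le B/n$.

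**Assumption B.3 (The unit of interest).** We have $g_{i,0},g_{i,1}\in\mathcal H^s(B)$. Given the factor path $f$, the vector $\varepsilon_i$ of realized errors satisfies $E[\varepsilon_i\mid f]=0$ and $E[\varepsilon_i\varepsilon_i'\mid f]\preceq BI$.

We take $B\ge1$. A Markov chain with transition density proportional to $\exp\{\ell(x,y)+\beta_t(y)\}$ satisfies the mixing condition by Doeblin's criterion. Under Assumption B.1, all pair and marginal densities lie between two positive constants. The constants below may depend on $B,\bar B,s,r,k,M_0,M_1$ and the constant in (3.1).

### B.3 Lemmas

Absolute regularity implies the following blocking bound (Yu, 1994). The joint law of $J$ blocks of dates separated by gaps of at least $j$ is within $JBe^{-j/B}$, in total variation, of the product of their laws.

**Lemma B.1.** *Consider a uniformly bounded class of arrays $w=(w_t)$, where $w_t$ is a function of $f_t,\dots,f_{t+L+1}$. Suppose the class has a $C/T$-net in supremum norm with log cardinality at most $CK_0\log T$, where $K_0\ge1$. With probability at least $1-C/T$, every member satisfies*
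$$
\Big|\frac1T\sum_t(w_t-Ew_t)\Big|\le C\Big\{(K_0\omega)^{1/2}\Big(\frac1T\sum_tEw_t^2\Big)^{1/2}+K_0\omega\Big\}.
$$

*Proof.* Form blocks of length $2L+2$ and treat odd and even blocks separately. Each group may be replaced by independent blocks, at a total variation cost of at most $C/T$.

A block sum is bounded by $CL$. Its variance is at most $CL$ times the sum of $Ew_t^2$ over the block. Apply Bernstein's inequality with tail probability $\exp(-C'K_0\log T)$ and take a union bound over the net. Passing from the net to the class adds $C/T$. ∎

**Lemma B.2.** *With probability at least $1-C/T$, for $d=0,1$,*
$$
\min_{u,v}\frac1{T^2}\sum_{t,t'\in\mathcal T_d}\big[\hat q_d(Z_t,Z_{t'})-\ell(f_t,f_{t'})-u_t-v_{t'}\big]^2\le C(\eta^2+\delta+\delta^2).
$$

*Proof.* Fix $d$. For $q\in\mathcal K$, put $q^\circ(x,y)=q(G_d(x),G_d(y))$. Let $\zeta_q$ be the double centering of $q^\circ-\ell$ under $\nu_d$. Write $\|\zeta_q\|$ for its norm in $L^2(\nu_d\otimes\nu_d)$. The $L^2(\nu_d^{\otimes4})$ norm of $\Delta(q^\circ-\ell)$ is then $2\|\zeta_q\|$.

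*Approximation and entropy.* Approximating $G_d^-$ and $\ell$ by splines gives $q_*\in\mathcal K$ with $\|q_*^\circ-\ell\|_\infty\le C\eta$ on $M_d^2$.

The set $G_d(M_d)$ meets at most $CK$ cubes of mesh $h$. The set $[-\bar B,\bar B]^{2r}$ meets at most $CK$ cubes of mesh $\sqrt h$. Since all the splines are bounded and Lipschitz, the functions $q^\circ$ have a $1/T$-net of log cardinality at most $CK\log T$.

*Expected loss.* Define $w_t(q)=\rho(\Delta q^\circ)-\rho(\Delta\ell)$, evaluated at
$$
(x,\tilde x;y,\tilde y)=(f_t,f_{t+L};f_{t+1},f_{t+L+1}).
$$
Up to $CT^{-2}$, we may compute its moments as if $(x,y)$ and $(\tilde x,\tilde y)$ were independent.

Under that law, condition on $x$, $\tilde x$, and the unordered pair $\{y,\tilde y\}$. By (2.3), the given order has probability $\Lambda(\Delta\ell+o_t)$. Here $\Lambda$ is the logistic distribution function and
$$
o_t=(\beta_t-\beta_{t+L})(y)-(\beta_t-\beta_{t+L})(\tilde y).
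$$
Write $u=\Delta\ell$ and $v=\Delta q^\circ$. Both change sign when $y$ and $\tilde y$ are exchanged. Using $\rho(-v)=\rho(v)+v$, the conditional expectation of $w_t(q)$ is
$$
\{\rho(v)-\rho(u)-\rho'(u)(v-u)\}+\{\Lambda(u)-\Lambda(u+o_t)\}(v-u). \tag{B.1}
$$
The first term lies between two positive multiples of $(v-u)^2$. The second is at most $|o_t||v-u|$ in absolute value.

Bounded variation gives $\sum_t\|o_t\|_\infty^2\le CL$. The density bounds and Young's inequality therefore yield
$$
c\|\zeta_q\|^2-\frac{CL}T\le\frac1T\sum_tEw_t(q)\le C\|\zeta_q\|^2+\frac{CL}T .
$$
Also $T^{-1}\sum_tEw_t(q)^2\le C\|\zeta_q\|^2+CT^{-2}$.

*Population error.* Replacing each $Z_t$ by $G_d(f_t)$ changes criterion (5.1), divided by $T$, by at most $C\delta$, uniformly on $\mathcal K$. Hence
$$
\frac1T\sum_tw_t(\hat q_d)\le \frac1T\sum_tw_t(q_*)+C\delta .
$$
Apply Lemma B.1 with $K_0=K$ to both sides, and use $L/T\le C\eta^2$. We obtain
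$$
c\|\zeta_{\hat q_d}\|^2\le C\eta\|\zeta_{\hat q_d}\|+C\eta^2+C\delta .
$$
Thus $\|\zeta_{\hat q_d}\|^2\le C(\eta^2+\delta)$.

*Empirical error.* Apply Lemma B.1 to the functions $x\mapsto\zeta_q(x,y)^2$, indexed by $(q,y)$. They are bounded and Lipschitz in $y$, so the entropy condition holds. Uniformly in $(q,y)$,
$$
\frac1T\sum_{t\in\mathcal T_d}\zeta_q(f_t,y)^2\le C\int\zeta_q(x,y)^2\,\nu_d(dx)+C\eta^2 .
$$
Apply the lemma again to the functions $y\mapsto\int\zeta_q(x,y)^2\nu_d(dx)$. Together the two bounds give
$$
\frac1{T^2}\sum_{t,t'\in\mathcal T_d}\zeta_q(f_t,f_{t'})^2\le C\|\zeta_q\|^2+C\eta^2 .
$$
Take $q=\hat q_d$. Restoring the observed $Z_t$ adds at most $C\delta^2$. ∎

**Lemma B.3.** *If $\ell$ is rigid, then with probability at least $1-C/T$,*
$$
\frac1{T_1}\sum_{t\in\mathcal T_1}|f_{\hat\sigma(t)}-f_t|^2\le C(\eta^2+\delta+\delta^2+\omega^{2/r}).
$$

*Proof.* Let $h_*=(C_1\omega)^{1/r}$ with $C_1$ large. Partition each $M_d$ into the Voronoi cells of a maximal $h_*$-separated subset. Each cell has diameter at most $2h_*$. By convexity, its volume lies between two positive multiples of $h_*^r$.

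Apply Lemma B.1 with $K_0=1$ to the cell indicators. With probability at least $1-C/T$, the following hold.

- Each cell of $M_d$ contains between $cTh_*^r$ and $CTh_*^r$ of the states $f_t$, $t\in\mathcal T_d$.
- Each cell of $M_0$ contains at most $CTh_*^r$ post-treatment states.

For large $C_1$, the constants in these counts do not depend on $\bar B$. Matching within the cells of $M_0$ therefore gives an admissible map $\sigma_*$ with $|f_{\sigma_*(t)}-f_t|\le2h_*$.

Define $Q^*(\sigma)$ in the same way as $\widehat Q(\sigma)$, using $\ell(f_{\sigma(t)},f_{\sigma(t')})-\ell(f_t,f_{t'})$. An admissible map uses each pair of pre-treatment dates at most $\kappa^2$ times. So Lemma B.2 gives
$$
\sup_\sigma|\widehat Q(\sigma)-Q^*(\sigma)|\le Ce_T,\qquad e_T^2=\eta^2+\delta+\delta^2. \tag{B.2}
$$
Since $Q^*(\sigma_*)\le Ch_*$, the definition of $\hat\sigma$ gives $Q^*(\hat\sigma)\le C(e_T+h_*)$.

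Now hold the data fixed and construct a coupling. Draw $X\sim\nu_1$. Draw $t$ uniformly among the post-treatment dates whose state lies in the same cell of $M_1$ as $X$. Put $X'=f_{\hat\sigma(t)}$.

Each date has probability between $c/T$ and $C/T$, and $|X-f_t|\le2h_*$. It follows that
$$
Q_\ell(X,X')\le C\{Q^*(\hat\sigma)+h_*\}
$$
and
$$
\frac1{T_1}\sum_{t\in\mathcal T_1}|f_{\hat\sigma(t)}-f_t|^2\le C\{\|X'-X\|_2^2+h_*^2\}.
$$
Inequality (3.1) connects these two bounds and proves the lemma. ∎

In the setting of Remark 1, Lemma B.2 holds for $d=1$ with $\ell_1$ in place of $\ell$. The only change is an additional term $\|\ell_1-\ell\|_\infty$ in (B.2).

### B.4 Proof of Proposition 5.1

*Part (a).* Fix $d$, and let $\|\cdot\|_T$ and $\langle\cdot,\cdot\rangle_T$ denote the empirical norm and inner product on $\mathcal T_d$. Choose $\varphi_*\in\mathcal S(k,h)$ within $C\eta$ of $g_{i,d}\circ G_d^-$. Let $\hat\mu$, $\mu_*$, and $\mu$ be the vectors with entries $\hat g_{i,d}(G_d(f_t))$, $\varphi_*(G_d(f_t))$, and $g_{i,d}(f_t)$.

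The least squares inequality and the Lipschitz bound give
$$
\|\hat\mu-\mu\|_T^2\le\|\mu_*-\mu\|_T^2+2\langle\varepsilon_i,\hat\mu-\mu_*\rangle_T+C\delta(1+\|\varepsilon_i\|_T).
$$
The vector $\hat\mu-\mu_*$ lies in a space of dimension at most $CK$ that depends only on $f$. By Assumption B.3, the projection of $\varepsilon_i$ on this space has expected squared norm at most $CK/T$. Since $E\delta^2\le B/n$, we obtain
$$
E\frac1{T_d}\sum_{t\in\mathcal T_d}\{\hat g_{i,d}(Z_t)-g_{i,d}(f_t)\}^2\le C(\eta^2+n^{-1/2}). \tag{B.3}
$$

Now decompose
$$
\begin{aligned}
\hat\tau^*_{it}-\tau^*_{it}={}&\{\hat g_{i,1}(Z_t)-g_{i,1}(f_t)\}
-\{\hat g_{i,0}(Z_{\hat\sigma(t)})-g_{i,0}(f_{\hat\sigma(t)})\}\\
&-\{g_{i,0}(f_{\hat\sigma(t)})-g_{i,0}(f_t)\}.
\end{aligned}
$$
Bound (B.3) controls the first term. It also controls the second, because each date is used at most $\kappa$ times. Lemma B.3 and the Lipschitz property of $g_{i,0}$ control the third. All three terms are bounded, so the exceptional event contributes at most $C/T$. This proves (a).

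*Part (b).* We use the classical construction of Stone (1982). Put $h_0=T^{-1/(2s+r)}$, and place $J\asymp h_0^{-r}$ disjoint cubes of side $h_0$ inside $M_1$.

By Lemma B.1, the following event has probability at least $1/2$ for large $T$: each cube contains at most $CTh_0^r$ pre-treatment states, and its middle half contains at least $cTh_0^r$ post-treatment states. Condition on a factor path in this event.

On each cube, let $g_{i,0}$ be either zero or a rescaled smooth bump that equals $c_0h_0^s$ on the middle half. For small $c_0$, all $2^J$ choices belong to $\mathcal H^s(B)$.

Changing one choice alters the law of the data by Kullback–Leibler divergence at most $Cc_0^2Th_0^{2s+r}\le1/2$. It alters the target by squared empirical norm at least $cc_0^2h_0^{2s+r}$, at dates belonging to that cube only. Assouad's lemma (Tsybakov, 2009) bounds the conditional risk, averaged over the $2^J$ choices, below by $cJh_0^{2s+r}\asymp h_0^{2s}$. Integrating over the event proves (b). ∎

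## Appendix C. Proof of Proposition 5.2

### C.1 Assumptions and Standard Errors

**Assumption C.1.**

1. Assumptions B.1 and B.3 hold, with affine responses and $\ell\equiv m'Am$ on the supports.
2. Conditions (i) and (ii) of Lemma A.1 hold for $\Psi$ restricted to affine maps.
3. The maps $G_d$ converge to invertible affine maps, and the limit of $\gamma^*=G_0\circ G_1^{-1}$ is interior to $\Gamma$.
4. We have $E|\xi_t|^2\le B/n$ and $T/n\to0$.
5. The process $(f_t,\varepsilon_{it})$ satisfies the mixing bound in Assumption B.1. Also $E\varepsilon_{it}^4\le B$ and $E[\varepsilon_i\varepsilon_i'\mid f]\succeq I/B$.

Stack the parameters as $\vartheta=(A_0,A_1,b_0,b_1)$. Let $\psi_u(\vartheta)$ be the gradient of the losses attached to date $u$: the squared residual and, when present, the term in (5.1). Let $\hat J=\sum_u\partial\psi_u(\hat\vartheta)/\partial\vartheta'$. Let $\hat c_t$ be the gradient of $\hat\tau^*_{it}$ with respect to $\hat\vartheta$, including its dependence through $\hat\gamma$.

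Divide the dates into consecutive blocks of length $b=\lceil T^{1/4}\rceil$. Let $\hat S_j$ be the sum of $\psi_u(\hat\vartheta)$ over block $j$, and set
$$
\widehat V_{it}=\sum_j\big(\hat c_t'\hat J^{-1}\hat S_j\big)^2 .
$$

### C.2 Proof of Proposition 5.2

*Removing the averaging error.* We have $\sum_u|\xi_u|^2=O_p(T/n)=o_p(1)$, so all $Z_u$ lie in a fixed bounded set with probability tending to one. Replacing $Z_u$ by $G_d(f_u)$ changes the average scores and Hessians by $O_p(n^{-1/2})=o_p(T^{-1/2})$, uniformly on compact parameter sets.

From now on, $\psi_u$ denotes the score after this replacement, at the true $\vartheta$. The true $A_d$ represents $\ell(G_d^{-1}\cdot,G_d^{-1}\cdot)$, and the true $b_d$ represents $g_{i,d}\circ G_d^{-1}$.

*Moments of the score.* The regression scores have mean zero. By (B.1), the mean of a logistic score has norm at most $C\|\beta_u-\beta_{u+L}\|_\infty+CT^{-2}$. Thus $\sum_u|E\psi_u|\le CL$.

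The logistic scores at $u$ and $u+j$ involve four pairs of adjacent dates, starting at $u$, $u+j$, $u+L$, and $u+j+L$. By the blocking bound, their covariance is at most
$$
C\{e^{-j/B}+e^{-|j-L|/B}+T^{-2}\}.
$$
Together with Assumption B.3, this shows that the sum of $\psi_u$ over any $p$ nonrandom dates has variance at most $Cp$.

*Linearization.* Let $J$ be the expected total Hessian. The density bounds and the linear independence of the monomials imply that the eigenvalues of $J/T$ lie between two positive constants. The average Hessian is Lipschitz in $\vartheta$ and, by Lemma B.1, differs from $J/T$ by $o_p(1)$ at the truth. Convexity then gives
$$
\hat\vartheta-\vartheta=-J^{-1}\sum_u\psi_u+o_p(T^{-1/2}).
$$

At the true parameters, $R_\gamma'A_0R_\gamma=A_1$ holds exactly when $\Psi(G_0^{-1}\circ\gamma\circ G_1)=0$. By condition (i), $\gamma^*$ is the unique solution. By condition (ii), the squared criterion has a nonsingular Hessian there. Both statements also hold for the limiting $G_d$.

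Compactness of $\Gamma$ and the implicit function theorem now show that $\hat\gamma$ is a smooth function of $(\hat A_0,\hat A_1)$ near the truth. Since $\xi_t=o_p(T^{-1/2})$,
$$
\hat\tau^*_{it}-\tau^*_{it}=-c(f_t)'J^{-1}\sum_u\psi_u+o_p(T^{-1/2}), \tag{C.1}
$$
where $c(x)$ is the bounded gradient of the effect at state $x$. This proves the rate.

*Normality.* For fixed $x\in M_1$, consider $c(x)'(J/T)^{-1}\sum_u\psi_u$. Its logistic part is a function of $f$, and so is uncorrelated with its regression part. The $b_1$-component of $c(x)$ is $(1,G_1(x)')'$. The lower bound on $E[\varepsilon_i\varepsilon_i'\mid f]$ therefore makes the variance at least $cT$, uniformly in $x$.

Remove the last $2L+2$ terms of each block, and remove the blocks within $2L+2$ dates of $t$. The removed terms have total variance $O(TL/b+b)=o(T)$. The remaining block sums and $f_t$ are within $o(1)$ in total variation of being mutually independent.

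Each block sum has fourth moment at most $Cb^4$. Conditionally on $f_t=x$, the Lyapunov ratio is thus $O(b^3/T)=o(1)$, uniformly in $x$. The bias is $O(L)=o(\sqrt T)$. So the right side of (C.1), divided by the conditional standard deviation, is asymptotically standard normal.

*Variance estimation.* The same fourth-moment bound and Chebyshev's inequality show that the sum of the squared scalar block sums, divided by their total variance, tends to one. The removed portions have summed squares $o_p(T)$.

It remains to replace the true scores by the estimated ones. By the Cauchy–Schwarz inequality within blocks, the summed squared changes in the block sums are at most
$$
C\,|\hat\vartheta-\vartheta|^2\,b\sum_u(1+|\varepsilon_{iu}|)^2
+C\sum_u(1+|\varepsilon_{iu}|)^2\sum_u|\xi_u|^2
=O_p(b+T^2/n)=o_p(T).
$$
Finally, $\hat c_t-c(f_t)=o_p(1)$ and $(\hat J-J)/T=o_p(1)$. Hence $\widehat V_{it}$ is consistent in ratio for the conditional variance, and Slutsky's theorem completes the proof. ∎
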